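\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\V}{\mathsf V}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}
\title[Finite bases of commutative idempotent semirings]
{The finite basis problem for finite commutative idempotent semirings
with identity is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16Y60, 08B05, 03B25}
\keywords{additively idempotent semiring, finite identity basis,
Tarski's problem, min-plus algebra, boundedness problem.}

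\begin{abstract}
We give an algorithm that decides whether a finite commutative
additively idempotent semiring with a multiplicative identity is
finitely based, and that computes a basis when one exists. Thus
Tarski's finite basis problem has a positive solution for this class.
When the multiplicative idempotents form a chain, the answer is
determined by two inequalities in one variable. In general it is not:
we construct a nonfinitely based example satisfying $x^2\leq x$,
whose variety therefore omits the three-element semiring $S_7$.
The proof reduces arbitrary identities to systems of bounded width.
On these systems, finite basability becomes the boundedness of a
monadic fixed-point iteration.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A semiring $(S,+,\cdot)$ is \emph{additively idempotent}, or an
\emph{ai-semiring}, if $(S,+)$ is a semilattice. We order it by
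putting $a\leq b$ when $a+b=b$. The standard commutative examples
are the min-plus and max-plus semirings, their polynomial semirings,
and the bounded distributive lattices. Each of these has a
multiplicative identity $1$. Unless we say otherwise, this element
is not named in the signature.

Tarski asked for an algorithm recognizing the finite algebras that
have a finite basis of identities. McKenzie \cite{McKenzie} proved
that none exists for arbitrary finite algebras. For commutative
semigroups \cite{Perkins} and finite rings \cite{Kruse,Lvov} there
is nothing to decide, since all of them are finitely based.
For ai-semirings both answers occur. Dolinka \cite{Dolinka} found a
finite nonfinitely based example. Jackson, Ren and Zhao \cite{JRZ}
found one, called $S_7$, that has three elements, is commutative,
and has an identity. Wang, Yin and Wang \cite{WYW} and Yue and Shao
\cite{YS} have recently shown that every finite ai-semiring whose
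variety contains $S_7$ is nonfinitely based. Classification by
order has reached the five-element algebras \cite{Wang}.

The tropical semirings show how sensitive the property is.
They are themselves nonfinitely based \cite{AEI}. Zhou and Gao
\cite{ZG} proved that every finite member of the variety generated
by $(\mathbb N_0,\min,+)$ is finitely based, although this variety
has continuum many locally finite nonfinitely based subvarieties.
Shao and Yue \cite{SY} proved that the finite truncations of
$(\mathbb N_0,\max,+)$ are finitely based. On the other hand, there
are nonfinitely based four-element ai-semirings whose order is a
chain \cite{YRG}.

These results give sufficient conditions in one direction or the
other, or treat algebras of small order. Here we solve the problem
for all finite commutative ai-semirings with identity.

\begin{theorem}[Main theorem]\label{main}
Let $S$ be a finite commutative ai-semiring with identity, and let
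$\omega\geq2$ be an integer such that $S$ satisfies
$x^\omega=x^{2\omega}$.
\begin{enumerate}
\item There is an algorithm that decides from the operation tables
whether $S$ is finitely based and, if it is, computes a finite basis.
The answer does not depend on whether $1$ is named in the signature.
\item If $S$ satisfies $1\leq x$, then it is finitely based. If it
satisfies neither $1\leq x$ nor $x^{\omega+1}\leq x$, then it is
nonfinitely based.
\item Among the algebras satisfying $x^{\omega+1}\leq x$, both answers
occur. In particular, there is a nonfinitely based $S$ whose variety
does not contain $S_7$.
\item If $ef\in\{e,f\}$ for all multiplicative idempotents $e,f$,
then $S$ is finitely based if and only if it satisfies $1\leq x$ or
$x^{\omega+1}\leq x$. In particular, a totally ordered $S$ is
finitely based if and only if $1$ is its least element or every
element above $1$ is multiplicatively idempotent.
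\end{enumerate}
\end{theorem}

Part~(ii) is a preliminary reduction. Its first assertion is
elementary and of the same kind as the result of \cite{SY}, and its
second is an application of \cite{WYW,YS}. The work lies in the
remaining case, where $x^{\omega+1}\leq x$ holds.

Our argument for that case has four steps. A saturation identity,
adapted from \cite{ZG}, leaves only boundedly many variables with
small exponents. The other variables take values in subgroups of $S$.
Next, their idempotent parts are controlled by a propagation
procedure, which is a form of arc consistency \cite{FV}, and their
group parts by duality for finite abelian groups. This gives a
numerical invariant, the \emph{depth}, that is bounded exactly when
$S$ is finitely based. We then show that it suffices to bound the
depth on systems of bounded width. Finally, such systems can be coded
by strings, and we apply the boundedness theorem of Blumensath, Otto
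and Weyer \cite{BOW}. That theorem rests in turn on Hashiguchi's
limitedness theorem for min-plus automata \cite{Hashiguchi}.

Section~\ref{sec:rank} expresses finite basability in terms of
numbers of summands. Section~\ref{sec:profiles} develops the
propagation procedure, and Section~\ref{sec:depth} proves the depth
criterion. The reduction to bounded width occupies
Section~\ref{sec:banded}, and the algorithm is given in
Section~\ref{sec:algorithm}. Section~\ref{sec:examples} treats chains
of idempotents and constructs the nonfinitely based example.
The parts of Theorem~\ref{main} are assembled in
Section~\ref{sec:completion}.

\section{Identities and finite rank}\label{sec:rank}
Throughout, $S$ and $\omega$ are as in Theorem~\ref{main}, and
$n=|S|$. We write $\V(S)$ for the variety generated by $S$.
A quantity is called \emph{bounded} if it has an upper bound that
can be computed from $S$ and $\omega$ alone, except in statements
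that explicitly ask whether some bound exists.

\subsection{Equational conventions}
A \emph{word} is an element of the free commutative monoid on a
countably infinite set of variables. The empty word is evaluated as
$1$. By distributivity, every identity is equivalent to finitely
many \emph{absorptions} $q\leq\sum_{p\in P}p$, where $q$ is a word
and $P$ is a finite nonempty set of words. In the constant-free
signature these words are nonempty.

\begin{definition}
A word $q$ is a \emph{consequence} of a finite set $P$ of words,
written $P\models q$, if for every assignment $\varphi$ in $S$ and
every $\kappa\in S$,
\[
 \varphi(p)\leq\kappa\ \text{ for all }p\in P
 \quad\Longrightarrow\quad \varphi(q)\leq\kappa .
\]
A \emph{$t$-derivation} from $P$ is a finite sequence of words, each
of which belongs to $P$ or is a consequence of at most $t$ earlier
words. Let $\cl_t(P)$ be the set of words occurring in such
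derivations. We say that $S$ has \emph{rank at most $t$} if
$P\models q$ always implies $q\in\cl_t(P)$, and \emph{finite rank}
if this holds for some $t\geq1$.
\end{definition}

For nonempty $P$, the relation $P\models q$ says that the
corresponding absorption holds in $S$. A substitution of words for
variables carries $t$-derivations to $t$-derivations.

\begin{lemma}\label{rank}
The semiring $S$ is finitely based if and only if it has finite
rank. This holds both with and without a symbol for $1$. A finite
basis can be computed from any upper bound on the rank.
\end{lemma}
\begin{proof}
Suppose that $S$ has a finite basis. We may take it to consist of the
axioms for commutative ai-semirings, the law $x\cdot1=x$ if $1$ is
named, and absorptions $q_j\leq\sum P_j$. Let $m\geq1$ bound the
degrees of their words and the sizes of the $P_j$, and put
$t=m^{m+1}$. Suppose that $P\models q$, where we may assume
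$P\neq\varnothing$, and put $K=\cl_t(P)$.

The finite nonempty sets of words form a commutative ai-semiring
under union and elementwise product. Put $U\sim U'$ when
$wU\subseteq K$ and $wU'\subseteq K$ are equivalent for every word
$w$. This is a congruence; it is the syntactic congruence of
Pol\'ak \cite{Polak}. We claim that the quotient satisfies the basis.
Let $\varphi$ assign sets of words to the variables, and suppose
that $w\varphi(P_j)\subseteq K$. A given word in $w\varphi(q_j)$
uses at most $m$ members of each $\varphi(x)$. Shrink each
$\varphi(x)$ to a nonempty set of at most $m$ words that includes
these. The given word is a consequence of the shrunken set
$w\varphi(P_j)$, which has at most $t$ elements. Hence it belongs to
$K$, proving the claim. The quotient therefore satisfies
$zq\leq\sum_{p\in P}zp$, where $z$ is a fresh variable. Evaluating
$z$ at the empty word gives $P\cup\{q\}\sim P$, and so $q\in K$.

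Conversely, suppose that the rank is at most $t$. Let $\Sigma$
consist of the axioms above, $x^\omega=x^{2\omega}$, and all
absorptions valid in $S$ that have at most $2t$ summands, exponents
less than $2\omega$, and at most $(2\omega)^{2t+1}$ variables.
Up to renaming, this is a computable finite set. It implies every
valid absorption with at most $2t$ summands. Indeed, reduce the
exponents, and group together the variables that have the same
exponents in all the words. Retaining one variable from each group
and evaluating the others at $1$ gives a member of $\Sigma$.
Substituting the product of each group recovers the original
absorption.

Thus $\Sigma$ implies each step of a $t$-derivation from a nonempty
set $P$; a step without premises may be given one from $P$.
In the constant-free signature, the derivation might pass through the
empty word. In that case, replace each use of the empty word by the
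premises from which it was first obtained. Every step then has at
most $2t$ premises, all of them nonempty.
\end{proof}

From now on we identify words that are equal modulo
$x^\omega=x^{2\omega}$. This is harmless, since such words are
consequences of one another.

\subsection{Two inequalities in one variable}
The semiring $S_7$ has elements $1,a,\infty$. Here $1$ is a
multiplicative identity, $a^2=\infty$, the element $\infty$ absorbs
products, and the sum of two distinct elements is $\infty$.
We use the following result.

\begin{theorem}[{\cite{WYW,YS}}]\label{S7}
A finite ai-semiring whose variety contains $S_7$ is nonfinitely
based.
\end{theorem}

\begin{proposition}\label{cases}
If $S$ satisfies $1\leq x$, then its rank is at most $(2\omega)^n$.
If $S$ satisfies neither $1\leq x$ nor $x^{\omega+1}\leq x$, then it
is nonfinitely based.
\end{proposition}
\begin{proof}
Assume $1\leq x$. The $n+1$ partial products of any $n$ elements form
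an increasing sequence, so two consecutive ones are equal. Hence a
word of degree at least $n$ is a consequence of $n$ words obtained by
deleting one letter, and each of these is a consequence of the
original word. It therefore suffices to treat $P\models q$ when $q$
has degree less than $n$. Delete from the members of $P$ all
variables that do not occur in $q$. Each resulting word is a
consequence of the word it came from. There are at most $(2\omega)^n$
such words, and $q$ is a consequence of them.

Now assume that both inequalities fail. If $x^k\leq x$ held for some
$k\geq2$, iteration would give
$x^{\omega+1}=x^{1+\omega(k-1)}\leq x$. So $x^k\leq x$ holds only for
$k=1$, and consequently $x^k\leq1$ holds only for $k=0$. Consider the
sums of powers $x^k$, $k\geq0$, as functions on $S$. They form a
subalgebra of $S^S$, in which neither $1$ nor $x$ is equal to any
other such sum. Evaluation at $a\in S_7$ sends these two elements to
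$1$ and $a$, and every other sum to $\infty$. It is therefore a
well-defined homomorphism onto $S_7$, and Theorem~\ref{S7} applies.
\end{proof}

\section{Marked words and profiles}\label{sec:profiles}
In Sections~\ref{sec:profiles}--\ref{sec:algorithm} we assume that
$S$ satisfies $x^{\omega+1}\leq x$. Applying this inequality to a sum
gives
\begin{equation}\label{product}
 x_0x_1\cdots x_\omega\leq x_0+x_1+\cdots+x_\omega,
 \qquad\text{and in particular}\qquad xy^\omega\leq x+y.
\end{equation}

\subsection{Saturation}
Fix $n$ variables, called \emph{markers}. A \emph{mark} is a word in
the markers. The set $\Lambda$ of marks is finite. Let $Y$ be a
finite set of other variables. A \emph{marked word} over $Y$ is a
word $\alpha v$, where $\alpha\in\Lambda$ and $v$ is a word in $Y$
whose nonzero exponents are all at least $\omega$. Its
\emph{support} is the set $\supp v$ of variables occurring in $v$.
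A \emph{system} is a pair $(Y,P)$, where $P$ is a set of marked words
over $Y$. Such a set is necessarily finite.

\begin{lemma}[Saturation]\label{saturation}
Let $t\geq n$. Suppose that $P\models q$ implies $q\in\cl_t(P)$
whenever $(Y,P)$ is a system and $q$ is a marked word over $Y$.
Then $S$ has rank at most $t$.
\end{lemma}
\begin{proof}
Given $a_1,\ldots,a_n\in S$, put $b_i=a_1\cdots a_i$ and $b_0=1$.
Two consecutive ideals in the chain
$b_0S\supseteq\cdots\supseteq b_nS$ coincide. Thus, for some $i$ and
$c$, we have $b_{i-1}=b_{i-1}a_ic=b_{i-1}(a_ic)^\omega$, and so
$b_{i-1}a_i^\omega=b_{i-1}$. This proves
\[
 x_1\cdots x_n\leq\sum_{i=1}^n x_i^\omega x_1\cdots x_n .
\]
Now let $P\models q$ for arbitrary words. If $q$ has $n$ variables
$x_i$ with exponents in $\{1,\ldots,\omega-1\}$, then it is a
consequence of the words $qx_i^\omega$. Each of these is a
consequence of $q$ and has fewer such variables. By induction we may
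assume that $q$ has fewer than $n$ such variables, and after renaming
that they are markers. Substitute $y^{\omega+1}$ for every variable
$y$ other than a marker. This fixes $q$ and turns each $p\in P$ into
a marked word that is a consequence of $p$. The hypothesis now
applies.
\end{proof}

Call a set $P$ of marked words \emph{affine} if
$\alpha v_0,\ldots,\alpha v_\omega\in P$ implies
$\alpha v_0\cdots v_\omega\in P$. By \eqref{product}, the least
affine set containing $P$ lies in $\cl_{\omega+1}(P)$.

\subsection{Tests and profiles}
Let $E$ be the set of multiplicative idempotents of $S$, and put
$e\preceq f$ when $ef=f$. This is a finite lattice. Its least element
is $1$, and its join is multiplication. Write $\wedge$ for the meet
and $\top$ for the greatest element. For $e\in E$, the set
\[
 H_e=\{g\in S:g^{\omega+1}=g,\ g^\omega=e\}
\]
is an abelian group of exponent dividing $\omega$. The union $G$ of
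these groups is a submonoid of $S$. Replacing the value $g$ of a
variable in $Y$ by $g^{\omega+1}$ does not change the value of any
marked word. We therefore consider only assignments
$\varphi\colon Y\to G$.

A \emph{test} $\theta$ consists of an assignment of the markers in
$S$ and an element $\kappa_\theta\in S$. For a mark $\alpha$, put
\[
 D_\theta(\alpha)=\{g\in G:\theta(\alpha)g\leq\kappa_\theta\},
 \qquad
 J_\theta(\alpha)=\{g^\omega:g\in D_\theta(\alpha)\}.
\]
For $e\in E$, let $\gamma_{\theta,\alpha}(e)$ be the product of the
members of $J_\theta(\alpha)$ below $e$, the empty product being $1$.
This map is monotone, and $\gamma_{\theta,\alpha}(e)\preceq e$.

An assignment $\varphi$ \emph{$\theta$-satisfies} $\alpha v$ if
$\varphi(v)\in D_\theta(\alpha)$. It \emph{weakly $\theta$-satisfies}
$\alpha v$ if $\varphi(v)\in D_\theta(\alpha)E$. Thus $P\models q$
means that, for every $\theta$, each assignment that
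$\theta$-satisfies $P$ also $\theta$-satisfies $q$.

\begin{lemma}\label{good}
The sets $D_\theta(\alpha)$ and $D_\theta(\alpha)E$ are closed under
products of $\omega+1$ factors. If $g\in D_\theta(\alpha)E$ and
$\gamma_{\theta,\alpha}(g^\omega)=g^\omega$, then
$g\in D_\theta(\alpha)$.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{product}. It implies that
$J_\theta(\alpha)$ is closed under multiplication. For the second,
write $g=g_0e$ with $g_0\in D_\theta(\alpha)$ and $e\in E$, and put
$f=g^\omega$. Since $g_0^\omega\preceq f$, the product defining
$\gamma_{\theta,\alpha}(f)=f$ is nonempty. Hence $f=g_1^\omega$ for
some $g_1\in D_\theta(\alpha)$, and
$g=g_0f=g_0g_1^\omega\in D_\theta(\alpha)$.
\end{proof}

We treat all tests at once. Let $C$ be the finite set of pairs
$c=(\theta,b)$, where $\theta$ is a test and $b\in E$. Put
\[
 L=E^C,\qquad d=|\Lambda|\,|L|,\qquad
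 \gamma_\alpha(\ell)_{(\theta,b)}
   =\gamma_{\theta,\alpha}\bigl(\ell_{(\theta,b)}\bigr)
 \quad(\ell\in L).
\]
Fix $W\subseteq Y$, which will be the support of the word to be
derived. Define $e^0\colon Y\to L$ by $e^0(y)_{(\theta,b)}=b$ for
$y\in W$ and $e^0(y)_{(\theta,b)}=\top$ otherwise. A \emph{profile}
is a map $e\colon Y\to L$ with $e\preceq e^0$ pointwise. Write $e(v)$
for the join of the $e(y)$ with $y\in\supp v$. A set $P$ of marked
words acts on profiles by
\[
 T_P(e)(y)=e(y)\wedge
 \bigwedge\{\gamma_\alpha(e(v)):\alpha v\in P,\ y\in\supp v\}.
\]
This operator is monotone in $e$. It depends only on the pairs
consisting of the mark and the support of a member of $P$, and more
pairs give smaller values. The profiles $e_P^r=T_P^r(e^0)$ decrease
to a fixed point $e_P^\infty$.

Let $c=(\theta,b)$. An assignment $\varphi$ is \emph{$c$-admissible}
for $e$ if
\[
 \varphi(y)^\omega\preceq e(y)_c\quad(y\in Y),
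 \qquad \prod_{y\in W}\varphi(y)^\omega=b.
\]
For a given $\theta$, every assignment is admissible for $e^0$ with
exactly one choice of $b$. The definition of $\gamma_{\theta,\alpha}$
gives the following observation.
\begin{equation}\label{sound}
 \begin{minipage}{0.85\textwidth}
 If $\varphi$ is $c$-admissible for $e$ and $\theta$-satisfies $P$,
 then it is $c$-admissible for $T_P(e)$.
 \end{minipage}
\end{equation}
The \emph{lift} of a $c$-admissible assignment $\varphi$ is
$\psi(y)=\varphi(y)e(y)_c$. Since $\psi(v)=\varphi(v)e(v)_c$, the
lift weakly $\theta$-satisfies every word that $\varphi$ does.
Moreover, $\psi(v)=\varphi(v)$ when $\supp v=W$, because then
$e(v)_c\preceq b=\varphi(v)^\omega$.

\begin{definition}
Let $q$ have support $W$. We say that $P$ \emph{forces $q$ at $e$}
if, for every $c=(\theta,b)$, each assignment that is $c$-admissible
for $e$ and weakly $\theta$-satisfies $P$ also $\theta$-satisfies $q$.
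\end{definition}

Forcing is preserved when $P$ grows or $e$ decreases.

\begin{lemma}\label{limit}
Let $(Y,P)$ be a system, and let $q$ have support $W$.
\begin{enumerate}
\item $P\models q$ if and only if $P$ forces $q$ at $e_P^\infty$.
\item If the members of $P$ have at most $t$ distinct supports, where
$t\geq1$, then $e_P^{t|L|}=e_P^\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), sufficiency follows from \eqref{sound}. Conversely, let
$P\models q$, put $e=e_P^\infty$, and let $\varphi$ be $c$-admissible
for $e$ and weakly $\theta$-satisfy $P$. Since $T_P(e)=e$, we have
$\gamma_\alpha(e(v))=e(v)$ for every $\alpha v\in P$. The lift $\psi$
has $\psi(v)^\omega=e(v)_c$, so it $\theta$-satisfies $P$ by
Lemma~\ref{good}. Hence $\psi$ $\theta$-satisfies $q$, and so does
$\varphi$.

For (ii), note that $e_P^r(v)$ depends only on $\supp v$ and can
decrease at most $|L|-1$ times. For some $r\leq t(|L|-1)$, therefore,
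$e_P^r(v)=e_P^{r+1}(v)$ for all $\alpha v\in P$. Then
$e_P^{r+2}=e_P^{r+1}$.
\end{proof}

\subsection{Bounded sets of premises}
Let $P$ be affine. For a profile $e$, a mark $\alpha$ and
$\ell\in L$, let $U(e,\alpha,\ell)$ be the union of the supports of
the words $\alpha v\in P$ with $e(v)\preceq\ell$. If this set is
nonempty, it is the support of a single such word, because
$\alpha v,\alpha v'\in P$ implies $\alpha v(v')^\omega\in P$.
By monotonicity of $\gamma_\alpha$,
\begin{equation}\label{round}
 T_P(e)(y)=e(y)\wedge
 \bigwedge\{\gamma_\alpha(\ell):y\in U(e,\alpha,\ell)\}.
\end{equation}
In particular, $T_P(e)=T_Q(e)$ for some $Q\subseteq P$ with
$|Q|\leq d$. The next lemma gives a similar bound for the group parts.

\begin{lemma}\label{helly}
There is an integer $h$, computable from $S$ and $\omega$, with the
following property. If an affine set $P$ forces $q$ at a profile $e$,
then so does some subset of $P$ with at most $h$ members.
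\end{lemma}
\begin{proof}
Since $C$ has bounded size, it suffices to treat one $c=(\theta,b)$.
Write $q=\alpha_0v_0$. If $e(v_0)_c\neq b$, no assignment is
$c$-admissible. Otherwise, by lifting, we need consider only the
assignments in the abelian group
\[
 \Phi=\prod_{y\in Y}H_{e(y)_c},
\]
all of which are $c$-admissible.

Divide $P$ into classes according to the pair $(\alpha,f)$, where
$\alpha v\in P$ and $f=e(v)_c$. Evaluation at a member of this class
is a homomorphism $\hat v\colon\Phi\to H_f$. A nonempty subset of an
abelian group of exponent dividing $\omega$ that is closed under
products of $\omega+1$ factors is closed under $xy^{-1}z$, and so is
a coset. Hence the maps $\hat v$ in one class form a coset in
$\operatorname{Hom}(\Phi,H_f)$. Likewise,
$D_\theta(\alpha)E\cap H_f$ is empty or is a coset of a subgroup
$N_{\alpha,f}$. If it is empty for some class, one word of that class
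excludes every assignment, and we are done. Assume that this does not
happen, and choose a representative $\alpha v_{\alpha,f}$ in each
class.

For a class $(\alpha,f)$ and a character $\chi$ of $H_f$ that is
trivial on $N_{\alpha,f}$, the characters
\[
 \chi\circ\bigl(\hat v\,\hat v_{\alpha,f}^{-1}\bigr),
 \qquad \alpha v\text{ in the class},
\]
form a subgroup of the dual group of $\Phi$. There are boundedly many
of these subgroups. Let $\Phi_0$ be the common kernel of all their
members. An assignment in $\Phi$ weakly $\theta$-satisfies $P$ exactly
when it lies in $\Phi_0$ and weakly $\theta$-satisfies the
representatives.

Let $\pi\colon\Phi\to\Gamma$ be the homomorphism with components
$\hat v_0$ and the $\hat v_{\alpha,f}$. Its codomain $\Gamma$, a
product of groups $H_f$, has bounded order. If a character $\eta$ of
$\Gamma$ is trivial on $\pi(\Phi_0)$, then $\eta\pi$ is trivial on
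$\Phi_0$. By duality, $\eta\pi$ is a product of one character from
each of the subgroups above. Each factor comes from one word of $P$.
Let $P_0$ consist of these words, for all such $\eta$, together with
the representatives. This set has bounded size.

Suppose that $\varphi\in\Phi$ weakly $\theta$-satisfies $P_0$. Each of
the selected factors then takes the value $1$ at $\varphi$. Thus
$\eta\pi(\varphi)=1$ for all the characters $\eta$ considered, and so
$\pi(\varphi)=\pi(\varphi_0)$ for some $\varphi_0\in\Phi_0$. The
assignment $\varphi_0$ weakly $\theta$-satisfies $P$, and hence
$\theta$-satisfies $q$. Since $\varphi(v_0)=\varphi_0(v_0)$, so does
$\varphi$.
\end{proof}

\begin{corollary}\label{premises}
If an affine set $P$ forces $q$ at $e_P^r$, then $q$ is a consequence
of at most $h+rd$ members of $P$.
\end{corollary}
\begin{proof}
Take the subset supplied by Lemma~\ref{helly}. For each $j<r$, add at
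most $d$ words that suffice to obtain $e_P^{j+1}$ from $e_P^j$.
By \eqref{sound}, an assignment that $\theta$-satisfies all these
words is $(\theta,b)$-admissible for $e_P^r$, for the appropriate $b$.
It therefore $\theta$-satisfies $q$.
\end{proof}

\section{The depth criterion}\label{sec:depth}
Corollary~\ref{premises} shows that $S$ has finite rank if propagation
always stops quickly. The converse need not hold, because a derivation
may pass through new words that accelerate the propagation. We now
take those words into account. The key point is that one may restrict
them to subsets of the target support, apart from one simple family.

\subsection{Heavy words}
For a system $(Y,P)$, let $\varepsilon$ be the product of the
$\omega$th powers of all variables occurring in $P$, including the
markers that occur. A marked word $q$ over $Y$ is \emph{heavy} if
$q\varepsilon=q$. For $p\in P$, repeated use of \eqref{product} gives
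\begin{equation}\label{heavyproduct}
 p\varepsilon=p\prod_{p'\in P}(p')^\omega\in\cl_2(P).
\end{equation}

\begin{lemma}\label{heavy}
Every heavy consequence of $P$ belongs to $\cl_{t_0}(P)$, where
$t_0=\max\{\omega+1,\ h+2|L|d\}$.
\end{lemma}
\begin{proof}
Substitute $x\varepsilon$ for each variable $x$ occurring in $P$.
This fixes every heavy word and the empty word, and sends each
nonempty $p\in P$ to $p\varepsilon$. Let $P'$ be the least affine set
containing the image of $P$. It lies in $\cl_{\omega+1}(P)$, and every
heavy consequence of $P$ is a consequence of $P'$. The members of
$P'$ have at most two distinct supports. Apply Lemma~\ref{limit} and
Corollary~\ref{premises}.
\end{proof}

\subsection{Depth}
Let $(Y,P)$ be a system and $W\subseteq Y$. Let $B$ consist of $P$
and all marked words over $Y$ that are consequences of $P$ and are
either heavy or supported on a proper subset of $W$. For a profile
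$e$, put
\[
 B[e]=B\cup\{q:q\text{ has support }W\text{ and $B$ forces $q$ at }e\}.
\]
Define
\[
 f^0=e^0,\qquad B_r=B[f^r],\qquad f^{r+1}=T_{B_r}(f^r).
\]
The profiles $f^r$ decrease and the sets $B_r$ increase. The
\emph{depth} $\delta(P,W)$ is the least $r$ such that $B_r$ contains
every consequence of $P$ that is a marked word with support $W$.
It is finite by Lemma~\ref{limit}(i), since $P\subseteq B$ and
$f^r\preceq e_P^r$.

\begin{theorem}[Depth criterion]\label{depth}
Let $(Y,P)$ be a system.
\begin{enumerate}
\item Suppose that $\delta(P,W)\leq r$ for all $W\subseteq Y$. Then
every marked word over $Y$ that is a consequence of $P$ lies in
$\cl_t(P)$, where $t=\max\{t_0,h+rd\}$.
\item If $S$ has rank at most $t$, then
$\delta(P,W)\leq(|\Lambda|+1)\,t\,|L|$ for all $W\subseteq Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), let $K$ be the set of marked words over $Y$ in $\cl_t(P)$.
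It is affine. We show by induction on $|W|$ that it contains all
consequences with support $W$. The induction hypothesis and
Lemma~\ref{heavy} give $B\subseteq K$. Suppose that
$e_K^j\preceq f^j$ for some $j\leq r$, as is true for $j=0$.
A word forced by $B$ at $f^j$ is then forced by $K$ at $e_K^j$, and
so belongs to $K$ by Corollary~\ref{premises}. Hence
$B_j\subseteq K$, which gives $e_K^{j+1}\preceq f^{j+1}$.
Continuing, we obtain $B_r\subseteq K$, as required.

For (ii), let $P\models q$ with $q$ of support $W$, and take a
$t$-derivation of $q$ from $P$. Apply the substitution that fixes the
markers, sends $y\in W$ to $y^{\omega+1}$, sends $y\in Y\setminus W$
to $y^{\omega+1}\varepsilon$, and deletes all other variables.
It fixes $q$, and it sends $p\in P$ to $p$ or $p\varepsilon$.
By \eqref{heavyproduct}, the latter word also lies in $B$.
Every word in the new derivation is a marked consequence of $P$
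that is heavy or supported in $W$. Thus we have a $t$-derivation of
$q$ from $B$ in which every word outside $B$ has support $W$.

Put $m=t|L|$, and let $\Lambda_j$ be the set of marks of the words in
$B_j$ with support $W$. These sets increase, so
$\Lambda_j=\Lambda_{j+m}$ for some $j\leq|\Lambda|m$. We claim that
every word of the derivation lies in $B_{j+m}$.

Proceed along the derivation. Let $q'\notin B$ be a consequence of
$Q\subseteq B_{j+m}$, where $|Q|\leq t$. Each member of $Q$ has the
same mark and support as some member of $B_j$. Therefore
\[
 f^{j+m}\preceq T_Q^m(f^j)\preceq T_Q^m(e^0)=e_Q^\infty ,
\]
where the equality is Lemma~\ref{limit}(ii). By part~(i) of that
lemma, $Q$ forces $q'$ at $f^{j+m}$. Now let $\varphi$ be
$(\theta,b)$-admissible for $f^{j+m}$ and weakly $\theta$-satisfy
$B$. By definition, it $\theta$-satisfies every word in
$B_{j+m}\setminus B$. It thus weakly $\theta$-satisfies $Q$, and so
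$\theta$-satisfies $q'$. Hence $B$ forces $q'$ at $f^{j+m}$, proving
the claim. In particular, $q\in B_{j+m}$.
\end{proof}

\section{Reduction to banded systems}\label{sec:banded}
The incidence between the variables and the words of a system can be
arbitrary. We show that every absorption is nevertheless obtained by
substitution from a valid one whose incidence has a linear structure.

\begin{definition}
A system $(Y,P)$ is \emph{$k$-banded} if its variables and its words
can be given \emph{positions} in $\mathbb N_0$ and \emph{colours} in
$\{1,\ldots,k\}$ as follows. No two variables, and no two words, have
both the same position and the same colour. The mark of a word depends
only on its colour. The exponent of a variable in a word depends only
on their colours and on the difference of their positions, truncated
to the interval $[-k,k]$.
\end{definition}

\begin{proposition}\label{banding}
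There is an integer $k$, computable from $S$ and $\omega$, with the
following property. Let $(Y,P)$ be a system, and let $q$ be a marked
word over $Y$ with $P\models q$. Then there are a $k$-banded system
$(Y',P')$, a marked word $q'$ over $Y'$, and a substitution $\sigma$
such that
\[
 P'\models q',\qquad
 \sigma(P')\subseteq\cl_{\omega+1}(P),\qquad \sigma(q')=q.
\]
\end{proposition}
\begin{proof}
We may assume that $P$ is affine. Let $W$ be the support of $q$.
Write $e^r=e_P^r$, and choose $R\geq1$ with $e^R=e_P^\infty$.
By Lemmas~\ref{limit} and~\ref{helly}, some $P_0\subseteq P$ with
$|P_0|\leq h$ forces $q$ at $e^R$.

\smallskip\noindent\emph{Step 1: entry times.}
For each of the $d$ pairs $i=(\alpha_i,\ell_i)\in\Lambda\times L$, put
\[
 \gamma_i=\gamma_{\alpha_i}(\ell_i),\qquad
 U_{i,r}=U(e^r,\alpha_i,\ell_i)\quad(0\leq r<R).
\]
The sets $U_{i,r}$ increase with $r$. If $U_{i,r}\neq\varnothing$,
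choose $p_{i,r}\in P$ with mark $\alpha_i$ and support $U_{i,r}$.
Let $\xi_{i,r}(y)$ be the exponent of $y$ in $p_{i,r}$, taken to be
zero if $U_{i,r}=\varnothing$ or $r=-1$.

Let $s_i(y)$ be the least $r$ with $y\in U_{i,r}$, or $\infty$ if
there is none. By \eqref{round},
\[
 e^r(y)=e^0(y)\wedge\bigwedge_{s_j(y)<r}\gamma_j\qquad(r\leq R).
\]
Also $e^r(y)\preceq\ell_i$ whenever $y\in U_{i,r}$.

If $s_i(y)$ is finite, let $\rho_i(y)\in\{1,\ldots,d\}$ be the number
of distinct values $s_j(y)$ not exceeding it. Otherwise put
$\rho_i(y)=\infty$. The \emph{type} of $y$ consists of all the
$\rho_i(y)$ and the exponents of $y$ in $q$ and in the members of
$P_0$. There are boundedly many types. The values $\rho_i(y)$,
$e^0(y)$ and $e^R(y)$ depend only on the type $\tau$, and we have
\begin{align}
 e^0(\tau)\wedge\bigwedge_{\rho_j(\tau)<\rho_i(\tau)}\gamma_j
   &\preceq\ell_i\qquad\text{if }\rho_i(\tau)<\infty,
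   \label{ready}\\
 e^0(\tau)\wedge\bigwedge_{\rho_j(\tau)<\infty}\gamma_j
   &=e^R(\tau).\label{final}
\end{align}

\smallskip\noindent\emph{Step 2: the new variables.}
Introduce a variable $z_\tau$ for each type that occurs. Introduce a
variable $z_{\tau,i,r}$ whenever $0\leq r<R$ and the set
$Y_{\tau,i,r}$ of variables of type $\tau$ in $U_{i,r}$ is nonempty.
These variables form $Y'$, and we say that they have type $\tau$.
Let $\sigma$ fix the markers, and put
\[
 \sigma(z_\tau)=\prod_{y\text{ of type }\tau}y^{\omega+1},
 \qquad
 \sigma(z_{\tau,i,r})=\prod_{y\in Y_{\tau,i,r}}
   y^{\omega+[\xi_{i,r}(y)-\xi_{i,r-1}(y)]},
\]
where the brackets denote the least nonnegative residue modulo
$\omega$.

Each new variable $z$ of type $\tau$ is given entry times. Put
\[
 s_j(z_{\tau,i,r})=r-\rho_i(\tau)+\rho_j(\tau)
 \qquad\text{if }\rho_j(\tau)\leq\rho_i(\tau),
\]
and in all other cases put $s_j(z)=R+\rho_j(\tau)$, which may be
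infinite. Thus the times $s_j(z)$ are ordered in the same way as the
numbers $\rho_j(\tau)$. Moreover,
\begin{equation}\label{later}
 s_j(y)\leq s_j(z)\qquad\text{for every $y$ occurring in }\sigma(z).
\end{equation}
In the first case this holds because
$s_j(y)\leq s_i(y)-\rho_i(\tau)+\rho_j(\tau)$ and $s_i(y)\leq r$.
In the others it holds because the finite $s_j(y)$ are less than $R$.
In particular, all the new times are nonnegative.

\smallskip\noindent\emph{Step 3: the new words.}
For $0\leq r\leq R+d$, write $r^*=\min\{r,R-1\}$. Whenever
$U_{i,r^*}\neq\varnothing$, put
\[
 p'_{i,r}=\alpha_i\prod_{s_i(z)\leq r}z^\omega
          \prod_{\tau}\ \prod_{r'\leq r^*}z_{\tau,i,r'},
\]
where the products range over existing variables. This is a marked
word, since $s_i(z_{\tau,i,r'})=r'$. By \eqref{later}, the support of
its image under $\sigma$ is contained in $U_{i,r^*}$. The variables
$z_{\tau,i,r^*}$ give the opposite inclusion. Modulo $\omega$, the
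exponent of $y$ in the image telescopes to $\xi_{i,r^*}(y)$. Hence
$\sigma(p'_{i,r})=p_{i,r^*}$.

For $p\in P_0\cup\{q\}$, let $\alpha$ be its mark and $k_\tau$ the
exponent in $p$ of the variables of type $\tau$. Put
\[
 p'=\alpha\prod_{k_\tau>0}
     \Bigl(z_\tau^{k_\tau}\prod_{i,r}z_{\tau,i,r}^\omega\Bigr).
\]
Then $\sigma(p')=p$. This defines $q'$ in particular. Let $P'$ consist
of all the $p'_{i,r}$ and the $p'$ with $p\in P_0$.

\smallskip\noindent\emph{Step 4: validity.}
Suppose that $\varphi\colon Y'\to G$ $\theta$-satisfies $P'$. Let $b$
be the product of the $\varphi(z)^\omega$ over the support of $q'$,
and put $c=(\theta,b)$. Every $z$ of type $\tau$ then has
$\varphi(z)^\omega\preceq e^0(\tau)_c$. We claim that
\[
 \varphi(z)^\omega\preceq(\gamma_i)_c
 \qquad\text{for every $z$ in the support of }p'_{i,r}.
\]
Use induction on $r$. Let $z$ have type $\tau$ and lie in this
support. If $\rho_j(\tau)<\rho_i(\tau)$, then $s_j(z)<s_i(z)\leq r$.
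The word $p'_{j,s_j(z)}$ exists by \eqref{later}, and it contains $z$.
The induction hypothesis and \eqref{ready} now give
$\varphi(z)^\omega\preceq(\ell_i)_c$. So the product of the
$\varphi(z)^\omega$ over the support of $p'_{i,r}$ lies below
$(\ell_i)_c$. This product belongs to $J_\theta(\alpha_i)$, because
$\varphi$ $\theta$-satisfies $p'_{i,r}$. It therefore lies below
$(\gamma_i)_c$, proving the claim.

A variable $z$ of type $\tau$ occurs in $p'_{j,R+d}$ whenever
$\rho_j(\tau)$ is finite. By \eqref{final}, we obtain
$\varphi(z)^\omega\preceq e^R(\tau)_c$.

Choose one variable $y_\tau\in Y$ of each type, and define
$\psi\colon Y\to G$ by
\[
 \psi(y_\tau)=\varphi(z_\tau)\prod_{i,r}\varphi(z_{\tau,i,r})^\omega,
 \qquad \psi(y)=1\ \text{ for all other }y.
\]
For $p\in P_0\cup\{q\}$, the value of $p$ under $\psi$ equals the
value of $p'$ under $\varphi$. Hence $\psi$ $\theta$-satisfies $P_0$,
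and it is $c$-admissible for $e^R$. It follows that $\psi$
$\theta$-satisfies $q$, and so $\varphi$ $\theta$-satisfies $q'$.
Thus $P'\models q'$.

\smallskip\noindent\emph{Step 5: bandedness.}
Give $z_{\tau,i,r}$ position $r$ and colour $(\tau,i)$. For $r<R$,
give $p'_{j,r}$ position $r$ and colour $j$. Only boundedly many
variables and words remain. Give each of them position zero and a
colour of its own.

For $r<R$, the variable $z_{\tau,i,r'}$ occurs in $p'_{j,r}$ exactly
when
\[
 \rho_j(\tau)\leq\rho_i(\tau)
 \qquad\text{and}\qquad r-r'\geq\rho_j(\tau)-\rho_i(\tau).
\]
Its exponent is then $\omega+1$ if $j=i$, and $\omega$ otherwise.
This depends only on the colours and on $r-r'$ truncated to $[-d,d]$.
No $z_\tau$ occurs in these words. In each of the remaining words, the
exponent of a variable depends only on its colour. We may therefore
take for $k$ any bound on $d$ and on the number of colours.
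\end{proof}

\begin{theorem}\label{criterion}
Let $k$ be as in Proposition~\ref{banding}. Then $S$ is finitely based
if and only if there is an integer $r$ such that $\delta(P,W)\leq r$
for all $k$-banded systems $(Y,P)$ and all $W\subseteq Y$. In that
case the rank of $S$ is at most $t=\max\{n,t_0,h+rd\}$.
\end{theorem}
\begin{proof}
Necessity follows from Lemma~\ref{rank} and Theorem~\ref{depth}(ii).
For sufficiency, let $P\models q$ be as in Proposition~\ref{banding}.
Theorem~\ref{depth}(i) gives $q'\in\cl_t(P')$. Applying $\sigma$
gives $q\in\cl_t(P)$. Now use Lemmas~\ref{saturation} and~\ref{rank}.
\end{proof}

\section{The decision procedure}\label{sec:algorithm}
We view a finite string as a linear order with a unary predicate for
each letter. The monadic second-order (MSO) theory of finite strings
over a given alphabet is decidable \cite{Buchi}. We also need the
following stronger result.

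\begin{theorem}[Blumensath, Otto and Weyer \cite{BOW}; see also
\cite{BOW2}]\label{bounded}
Let $\Psi(X,x)$ be an MSO formula for strings over a finite alphabet,
in which the set variable $X$ occurs only positively. On each string
define $X^0=\varnothing$ and $X^{r+1}=\{x:\Psi(X^r,x)\}$. It is
decidable from $\Psi$ whether there is an integer $r$ such that
$X^r=X^{r+1}$ on every finite string.
\end{theorem}

\begin{theorem}\label{decide}
The condition in Theorem~\ref{criterion} is decidable. When it holds,
a suitable $r$ can be computed.
\end{theorem}
\begin{proof}
Encode a $k$-banded system and a subset $W$ by a string. The letter at
each position lists the colours of the variables and words at that
position, and says which of these variables lie in $W$. Every letter
also carries the table that gives marks and exponents in terms of
colours and truncated differences. There are finitely many such
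tables. Hence the alphabet is finite and computable, and the set of
codes is MSO-definable.

A variable or a member of $P$ is specified by a position and a colour.
The exponent of a variable in a member of $P$ is therefore definable.
A function from $Y$ to a fixed finite set is a fixed finite tuple of
sets of positions. Thus MSO can quantify over assignments $Y\to G$,
over all marked words over $Y$, and over profiles. The product of a
definable family of elements of a finite monoid is definable by
quantifying over its sequence of partial products. It follows, in this
order, that we can effectively write MSO formulas for
\begin{enumerate}
\item satisfaction, weak satisfaction and admissibility;
\item being a consequence of $P$, being heavy, and belonging to $B$;
\item belonging to $B[e]$, and the relation $e'=T_{B[e]}(e)$.
\end{enumerate}

Call a profile $e$ \emph{complete} if $B[e]$ contains every marked
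consequence of $P$ with support $W$. This property is also definable,
and it passes to smaller profiles. Let $\Theta(e)$ be the least
profile if $e$ is complete, and let $\Theta(e)=T_{B[e]}(e)$ otherwise.
Then $\Theta$ is monotone and definable. Put $\delta=\delta(P,W)$.
We have $\Theta^j(e^0)=f^j$ for $j\leq\delta$, and
$\Theta^j(e^0)$ is the least profile for $j>\delta$. Also
$f^{j+1}\neq f^j$ for $j<\delta$, since otherwise the sets $B_i$ would
be constant for $i\geq j$. Hence the iteration of $\Theta$ from $e^0$
becomes constant after either $\delta$ or $\delta+1$ steps.

To obtain a single set variable, expand every letter into a block of
$k|L|$ letters, indexed by a colour and an element of $L$. A pair
$(y,\ell)\in Y\times L$ is now a position. For a set $X$ of
positions, define a profile by
\[
 e_X(y)=e^0(y)\wedge\bigwedge\{\ell:(y,\ell)\in X\}.
\]
Let $\Psi(X,x)$ say that the string is a code and that
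$x=(y,\ell)$ with $\Theta(e_X)(y)\preceq\ell$. This formula is
monotone in $X$. It is therefore equivalent to
$\exists X'\,(X'\subseteq X\wedge\Psi(X',x))$, in which $X$ occurs
only positively. Its stages satisfy $e_{X^j}=\Theta^j(e^0)$, so they
become constant after at least $\delta$ and at most $\delta+2$ steps.
On strings that are not codes, all stages are empty.
Theorem~\ref{bounded} now decides whether the depths have a common
bound.

Finally, for each fixed $r$, the assertion that $f^r$ is complete is
an MSO sentence. If a common bound exists, we find one by testing
these sentences on all codes for $r=0,1,2,\ldots$.
\end{proof}

\section{Chains of idempotents and a nonfinitely based example}
\label{sec:examples}

\subsection{An explicit criterion}
When the idempotents form a chain, propagation stops after a bounded
number of rounds, and no appeal to Theorem~\ref{bounded} is needed.

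\begin{proposition}\label{chain}
If $S$ satisfies $x^{\omega+1}\leq x$ and $(E,\preceq)$ is a chain,
then $S$ is finitely based.
\end{proposition}
\begin{proof}
Write $E=\{u_0\prec\cdots\prec u_m\}$. Fix an affine set $P$, a set
$W$ and a coordinate $c$, and consider the $c$-coordinates of the
profiles $e_P^r$. We claim that, for $r\leq m$, a variable whose value
at round $r$ exceeds $u_{m-r}$ keeps that value forever.

This is vacuous for $r=0$. For the inductive step, we need only
consider a variable $y$ with value $u_{m-r}$ at rounds $r$ and $r+1$.
Let $\alpha v\in P$ contain $y$. Since $E$ is a chain, the value of
$v$ at round $r$ either equals $u_{m-r}$ or is attained at a variable
that never changes again. In both cases the value of $v$ stays the
same for as long as that of $y$ does. No such word lowered $y$ in
passing to round $r+1$, so none ever does. This proves the claim.

It follows that $e_P^m=e_P^\infty$. By Lemma~\ref{limit} and
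Corollary~\ref{premises}, every marked consequence of $P$ follows from
at most $h+md$ of its members. Lemmas~\ref{saturation} and~\ref{rank}
finish the proof.
\end{proof}

\subsection{An obstruction beyond $S_7$}
The next example shows that some restriction on the idempotents is
necessary in Proposition~\ref{chain}. It uses recognition quotients,
as in \cite{Polak,ZG}.

Give the letters $a,b$ weights $2,3$. Let $M_0$ be the free
commutative monoid on these letters, with all elements of weight
greater than $30$ identified with an absorbing element $\infty$.
We assign weight $31$ to $\infty$. The elements of weight exactly
$30$ are
\[
 \lambda_j=a^{3j}b^{10-2j}\qquad(0\leq j\leq5).
\]
A \emph{template} is a finite commutative idempotent monoid $F$ with
six submonoids $F_0,\ldots,F_5$. Put $M=M_0\times F$, write $|u|$ for
the weight of the first component of $u\in M$, and put
\[
 K=\{u\in M:|u|>30\}\cup\bigcup_{j=0}^5\{\lambda_j\}\times F_j.
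\]
Take the semiring of nonempty subsets of $M$, and identify $U$ with
$U'$ when $mU\subseteq K$ and $mU'\subseteq K$ are equivalent for all
$m\in M$. The quotient $S_F$ is a finite commutative ai-semiring with
identity. In $S_F$, the relation $P\models q$, for nonempty $P$, means
that
\[
 m\varphi(p)\subseteq K\ \text{ for all }p\in P
 \quad\Longrightarrow\quad m\varphi(q)\subseteq K
\]
for every $m\in M$ and every assignment $\varphi$ of nonempty subsets.

The algebra $S_F$ satisfies $x^2\leq x$. Indeed, suppose that
$mu,mu'\in K$. If $|muu'|\leq30$, then $|u|=|u'|=0$ and $|m|=30$, and
$muu'\in K$ because each $F_j$ is closed under multiplication.

We use seven templates. The \emph{main template} is the free
commutative idempotent monoid $F=\{1,g,g',gg'\}$, with
\begin{gather*}
 F_0=\{1,g\},\qquad F_1=F\setminus\{g\},\qquad
 F_2=F\setminus\{g'\},\\
 F_3=F,\qquad F_4=\{1\},\qquad F_5=\{1,g'\}.
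\end{gather*}
For $0\leq j\leq5$, the \emph{$j$th auxiliary template} is
$F=\{1,g\}$ with $F_j=\{1\}$. When $j=4$, we also put $F_3=\{1\}$.
All other submonoids in an auxiliary template are equal to $F$.
Let $S_*$ be the direct product of the seven algebras $S_F$.

\begin{theorem}\label{example}
The algebra $S_*$ is a finite commutative ai-semiring with identity.
It satisfies $x^2\leq x$, its variety does not contain $S_7$, and it
is nonfinitely based.
\end{theorem}
\begin{proof}
The inequality $x^2\leq x$ fails in $S_7$, so only the last assertion
remains. We use $a,b,x_0,\ldots,x_N$ as variables. Define \emph{edges}
of six kinds:
\[
\begin{array}{ll@{\qquad}ll}
 0: & \{x_i\},\ i\text{ odd}; & 3: & \{x_0,\ldots,x_N\};\\
 1: & \{x_{i-1},x_i\},\ i\text{ odd}; & 4: & \{x_0\};\\
 2: & \{x_{i-1},x_i\},\ i\geq2\text{ even}; & 5: & \{x_i\},\ i\text{ even}.
\end{array}
\]
Let $P_N$ consist of the six words $\lambda_j$ and the words
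$\lambda_j\prod_{x\in U}x$, where $U$ is an edge of kind $j$. Put
$q_N=\lambda_4x_0\cdots x_N$.

\smallskip\noindent\emph{We show that $P_N\models q_N$.}
Fix a template, and suppose that $m\varphi(p)\subseteq K$ for all
$p\in P_N$. For each occurrence of a letter in $q_N$, choose an
element of the set assigned to that letter. We must show that $m$
times the product of these elements lies in $K$.

Let $w_a,w_b$ be the least weights in $\varphi(a),\varphi(b)$. The
words $\lambda_5$ and $\lambda_0$ give $|m|+15w_a\geq30$ and
$|m|+10w_b\geq30$. The sum of the weights of $m$ and the chosen
elements is at least
\[
 |m|+12w_a+2w_b=\tfrac45(|m|+15w_a)+\tfrac15(|m|+10w_b)\geq30.
\]
We may assume that it equals $30$. Then the elements chosen for
$a$, $b$ and the $x_i$ have weights $w_a$, $w_b$ and zero,
respectively. Moreover, $(w_a,w_b,|m|)$ is $(0,0,30)$ or $(2,3,0)$.

In the first case, $m$ has first component $\lambda_j$ for some $j$.
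Each chosen element occurs in an evaluation of a word of $P_N$ that
uses only chosen elements. After multiplication by $m$, these
evaluations have second components in $F_j$. Their product is the
second component of our product, which therefore lies in $K$.

In the second case, our product has first component $\lambda_4$.
There is nothing to prove unless $F_4=\{1\}$. If $F_4=\{1\}$, the word
$\lambda_4\in P_N$ shows that $m$ and the elements chosen for $a,b$
have second component $1$. Let $g_i$ be the second component of the
element chosen for $x_i$. In the auxiliary template with $j=4$, the
edge of kind $3$ makes every $g_i$ equal to $1$. In the main
template, the edge of kind $4$ gives $g_0=1$. If $g_{i-1}=1$ and $i$
is odd, the edges of kinds $0$ and $1$ give $g_i\in\{1,g\}$ and
$g_i\neq g$. For even $i$, use the edges of kinds $5$ and $2$ in the
same way. Thus again every $g_i$ equals $1$, as required.

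\smallskip\noindent\emph{We show that $q_N\notin\cl_t(P_N)$ if $N>t$.}
The weight of a word is the weight of its part in $a,b$. Let $K_N$
consist of all words of weight greater than $30$, and all words
$\lambda_jv$ in which the variables of $v$ form a possibly empty union
of edges of kind $j$. Then $P_N\subseteq K_N$ and $q_N\notin K_N$.
It suffices to show that a word $q\notin K_N$ is not a consequence of
any $Q\subseteq K_N$ with $|Q|\leq t$.

We use singleton assignments with $a\mapsto(a,1)$,
$b\mapsto(b,1)$, and take $m=(1,1)$. If $q$ has weight less than $30$,
send all other variables to $(1,1)$. Every member of $Q$ then has its
value in $K$, and $q$ does not. Otherwise $q=\lambda_jv$. Let $W$ be
the set of variables of $v$. Some $x\in W$ lies in no edge of kind $j$
contained in $W$.

Suppose first that $j\neq4$, or that $W$ omits some $x_i$. In the
$j$th auxiliary template, send $x$ to $(1,g)$, the other members of
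$W$ to $(1,1)$, and all remaining variables to $(\infty,1)$. The
value of $q$ is outside $K$. A word $\lambda_jv'\in Q$ either omits
$x$ or contains a variable sent to $(\infty,1)$. If $j=4$, the same
is true of every word $\lambda_3v'\in Q$. So all members of $Q$ have
their values in $K$.

Finally, suppose that $j=4$ and that $W$ contains every $x_i$. Use the
main template. For $1\leq r\leq N$, send $x_i$ to $(1,g)$ for odd
$i\geq r$, and to $(1,g')$ for even $i\geq r$. Send all remaining
variables other than $a,b$ to $(1,1)$. The value of $q$ is outside
$K$. A member of $Q$ can have its value outside $K$ only if it is
$\lambda_1v'$ or $\lambda_2v'$ and $r$ is the greatest index occurring
in $v'$. Thus $Q$ excludes at most $t$ choices of $r$, and some choice
remains.

Hence $S_*$ does not have finite rank, and Lemma~\ref{rank} applies.
\end{proof}

\section{Completion of the main theorem}\label{sec:completion}
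\begin{proof}[Proof of Theorem~\ref{main}]
Part~(ii) follows from Proposition~\ref{cases} and Lemma~\ref{rank}.
For~(i), compute $\omega$ and test the two inequalities in~(ii).
If this does not settle the question, then $S$ satisfies
$x^{\omega+1}\leq x$, and Theorems~\ref{criterion} and~\ref{decide}
settle it. Whenever the answer is positive, we also obtain a bound on
the rank. Lemma~\ref{rank} converts this bound into a basis and shows
that naming $1$ makes no difference.

Part~(iii) follows from Proposition~\ref{chain} and
Theorem~\ref{example}, since $x^2\leq x$ implies
$x^{\omega+1}\leq x$. The first assertion of~(iv) follows from~(ii)
and Proposition~\ref{chain}.

For the last assertion, let $S$ be totally ordered, and let $e\leq f$
be idempotents. Then $e\leq ef\leq f$. If $ef\leq1$, multiplication by
$e$ gives $ef=e$. If $ef\geq1$, multiplication by $f$ gives $ef=f$.
So the first assertion applies. The inequality $a^{\omega+1}\leq a$ is
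automatic for $a\leq1$. For $a>1$, we have
$a\leq a^2\leq a^{\omega+1}$, so it is equivalent to $a^2=a$.
\end{proof}

For example, part~(iv) shows that the truncations of the min-plus and
max-plus semirings on $\mathbb N_0$ are finitely based, in agreement
with \cite{ZG,SY}. It also shows that the max-plus truncation
$\{0,\ldots,m\}$, $m\geq2$, becomes nonfinitely based when $-\infty$
is adjoined.

We make no claim about the efficiency of the algorithm. The identity
element is essential to the proof, since it makes the two inequalities
in Proposition~\ref{cases} an exhaustive test for excluding $S_7$.
Our argument does not decide the finite basis problem for commutative
ai-semirings without an identity.

\end{document}
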